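\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\mat}{\mathcal M_d(\C)}
\newcommand{\matsad}{\mathcal H(d)}
\newcommand{\matud}{\mathcal U(d)}
\newcommand{\la}{\lambda}
\newcommand{\da}{^\downarrow}
\newcommand{\py}{\quad\text{and}\quad}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Preal}{Re}

\begin{document}

\title{A short proof of the local Lidskii's theorems\\ for unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
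\maketitle

\begin{abstract}
Massey, Rios and Stojanoff determined the local minimizers of the distance, in a strictly convex unitarily invariant norm, from a fixed matrix to the matrices with prescribed eigenvalues or singular values, and showed that they are global minimizers. We prove both theorems using only matrix diagonalization, the triangle inequality and the definition of strict convexity. Lidskii's inequalities and their cases of equality are not needed in the proofs, and are obtained as corollaries.
\end{abstract}

\tableofcontents

\section{Introduction}

Lidskii's inequalities \cite{Lidskii,Bhat} solve two basic approximation problems: they exhibit a nearest matrix with prescribed eigenvalues, and a nearest matrix with prescribed singular values, for all unitarily invariant norms (u.i.n.) at once. They do not say whether a descent method can be trapped elsewhere. That question, which arises in finite frame theory \cite{dnp,gfod}, concerns local minimizers.

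\pausa
Specifically, let $N$ be a strictly convex u.i.n., let $S$ be a selfadjoint matrix and let $\cO_\mu$ be the set of selfadjoint matrices with eigenvalue list $\mu$. The local Lidskii's theorem of Massey, Rios and Stojanoff \cite[Theorem 3.5]{MRS} states that every local minimizer of
$$\Phi(G)=N(S-G)\,,\qquad G\in\cO_\mu\,,$$
shares with $S$ an orthonormal basis of eigenvectors in which both eigenvalue lists are non-increasing, and is a global minimizer. They also obtain the analogous result for singular values \cite[Theorem 3.12]{MRS}. Our aim is to give short proofs of these two theorems.

\pausa
The proof in \cite{MRS} (see \cite{dnp} for an earlier version of the theorem, for convex potentials) first shows that a local minimizer commutes with $S$. It passes to an irreducible block, applies the submersion theorem on a product of unitary groups, and invokes Lidskii's inequality together with its case of equality from \cite{mrs2}. A majorization computation then orders the eigenvalues. Singular values require a second submersion argument, in dimension $2d$, and an induction on $d$.

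Two later works treat Euclidean Jordan algebras, a wider setting than ours. Jeong and Sossa \cite{JS} obtain the commutation step from optimality conditions of nonsmooth analysis and the structure of subgradients of spectral functions. Massey, Rios and Sossa \cite{MRSo} extend the eigenvalue theorem to strictly Schur-convex functions on simple algebras, by developing the method of \cite{MRS}; Lidskii's inequality is again one of their main tools.

\pausa
Our proofs use no submersions, subgradients or majorization. They rest on the fact that averaging the residual $X=S-G$ with unitary conjugates of itself lowers its norm. If $S$ and $G$ do not commute, an explicit curve in $\cO_\mu$ moves $X$, to first order, towards its diagonal part, which is such an average. If they commute but are wrongly ordered, a plane rotation $U$ satisfies the exact identity
$$S-UGU^*=(1-\theta)\,X+\theta\, UXU^*\quad\text{for some }\ 0<\theta<1\,.$$
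The same two devices reduce the singular value theorem to the eigenvalue theorem.

\pausa
Several ingredients come from earlier work. The plan of proving commutation first and ordering second is that of \cite{MRS}, and so are the plane rotations and the changes of phase. The off-diagonal part of a matrix is used as a tangent vector to a unitary orbit, and its diagonal part as a matrix of no larger norm, in Bhatia's approach to spectral variation \cite{Bh82}, which Bhatia and Holbrook developed into a proof of Lidskii's theorem \cite{BH}. The generator of our first curve is the familiar one from first-order perturbation theory. What we add is the use of that curve as a direct descent for $N$, its analogue for singular values, and the identities \eqref{eq rot} and \eqref{eq phase}, which replace the majorization computations.

\pausa
Section \ref{sec prelim} contains the notation and the only lemma that we need. The two theorems are proved in Sections \ref{sec eig} and \ref{sec sv}. Section \ref{sec app}, on which these proofs do not depend, recovers Lidskii's inequalities and the result of \cite{MRSo} on local minimizers in the case of selfadjoint matrices.

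\section{Preliminaries}\label{sec prelim}

{\bf Notation and terminology}. We write $\mat$ for the complex $d\times d$ matrices, $\matsad$ for the selfadjoint ones and $\matud$ for the unitary ones, and we put $\I_d=\{1,\dots,d\}$. For $x\in\R^d$, the vector $x\da$ is its non-increasing rearrangement and $D_x$ is the matrix with diagonal $x$ and zeros elsewhere. The eigenvalues $\la(A)$ of $A\in\matsad$ and the singular values $s(A)$ of $A\in\mat$ are listed non-increasingly, with multiplicity. For a unit vector $v$, the orthogonal projection onto $\C v$ is $v\otimes v$. ONB means orthonormal basis.

\pausa
A u.i.n.\ is a norm $N$ on $\mat$ with $N(UXV)=N(X)$ for all $X\in\mat$ and $U,V\in\matud$. It is \emph{strictly convex} if its unit sphere contains no segment. Equivalently, a convex combination with positive weights of matrices of norm $c$, not all equal, has norm less than $c$. The Frobenius norm $\|\cdot\|_2$ is an example.

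\begin{fed}
An \emph{average} of $X\in\mat$ is a convex combination, with positive weights, of finitely many matrices $UXV$ ($U,V\in\matud$), one of which is $X$ itself.
\end{fed}

\noindent
The diagonal part and the real part of $X$,
$$
\Delta(X)=2^{-d}\sum_{\varepsilon\in\{-1,1\}^d}D_\varepsilon X D_\varepsilon
\py \Preal X=\frac{X+X^*}2\,,
$$
are averages of $X$. For the second, note that $X^*=U^*XU^*$ if $X=U|X|$ with $U\in\matud$.

\begin{lem}\label{lem av}
Let $N$ be a strictly convex u.i.n.\ and let $Y\neq X$ be an average of $X$. Then:
\begin{enumerate}
\item $N(Y)<N(X)$.
\item If $X(t)=(1-t)X+tY+O(t^2)$ as $t\to0$, then $N(X(t))<N(X)$ for all small $t>0$.
\end{enumerate}
\end{lem}
\begin{proof}
The matrices being averaged have norm $N(X)$, and they are not all equal because $Y\neq X$. This gives item 1. Item 2 follows, since for $0<t<1$ the triangle inequality yields
$$N(X(t))\leq N(X)-t\,\big(N(X)-N(Y)\big)+O(t^2)\,.$$
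\end{proof}

\section{Local Lidskii's theorems through averages}

\subsection{Selfadjoint matrices - prescribed eigenvalues}\label{sec eig}

Given $\mu=\mu\da\in\R^d$, let $\cO_\mu=\{UD_\mu U^*:\ U\in\matud\}$, with the topology inherited from $\mat$.

\begin{teo}[Local Lidskii's theorem \cite{MRS}]\label{teo eig}
Let $N$ be a strictly convex u.i.n., let $S\in\matsad$ and let $G_0$ be a local minimizer of $\Phi(G)=N(S-G)$ on $\cO_\mu$. Then some ONB $\{v_i\}_{i\in\I_d}$ of $\C^d$ satisfies
\begin{equation}\label{eq onb}
S=\sum_{i\in\I_d}\la_i(S)\ v_i\otimes v_i\py G_0=\sum_{i\in\I_d}\mu_i\ v_i\otimes v_i\,.
\end{equation}
Consequently $\la(S-G_0)=(\la(S)-\mu)\da$, and $G_0$ minimizes $\Phi$ globally.
\end{teo}
\begin{proof}
In each eigenspace of $G_0$ choose an ONB that diagonalizes the compression of $S$ to that eigenspace, with non-increasing diagonal. Together these form an ONB $\{v_i\}_{i\in\I_d}$ in which $G_0=D_\mu$ and
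\begin{equation}\label{eq ties}
i<j\ ,\ \ \mu_i=\mu_j\quad\implies\quad S_{ij}=0\py S_{ii}\geq S_{jj}\,.
\end{equation}
We work in this basis and put $X=S-G_0$.

\pausa
\emph{Step 1: $S$ is diagonal.} Let $K_{ij}=S_{ij}/(\mu_j-\mu_i)$ if $\mu_i\neq\mu_j$, and $K_{ij}=0$ otherwise. Then $K^*=-K$ and, by Eq.~\eqref{eq ties}, $KG_0-G_0K=S-\Delta(S)=X-\Delta(X)$. Hence the curve $e^{tK}G_0\,e^{-tK}$ lies in $\cO_\mu$ and
\begin{equation}\label{eq diag}
S-e^{tK}G_0\,e^{-tK}=(1-t)\,X+t\,\Delta(X)+O(t^2)\,.
\end{equation}
By local minimality and item 2 of Lemma \ref{lem av}, $\Delta(X)=X$. So $S$ is diagonal.

\pausa
\emph{Step 2: the diagonal of $S$ is non-increasing.} Suppose that $a=S_{j+1,j+1}-S_{jj}>0$ for some $j$. Then $b=\mu_j-\mu_{j+1}>0$ by Eq.~\eqref{eq ties}. Put $\theta=b/(a+b)\in(0,1)$. Since $\theta a=(1-\theta)b$, the diagonal matrix $M=\theta S+(1-\theta)G_0$ has equal entries in positions $j$ and $j+1$. It therefore commutes with the rotation $U_t$ by the angle $t$ in the plane of $v_j$ and $v_{j+1}$, which fixes the other $v_i$. From $S=M+(1-\theta)X$ and $G_0=M-\theta X$ we get
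\begin{equation}\label{eq rot}
S-U_t\,G_0\,U_t^*=(1-\theta)\,X+\theta\ U_t\,X\,U_t^*\,.
\end{equation}
For $0<t<\pi/2$ this average differs from $X$, because $b>0$ forces $U_tG_0U_t^*\neq G_0$. By item 1 of Lemma \ref{lem av}, $\Phi(U_tG_0U_t^*)<\Phi(G_0)$ for these $t$, against local minimality. This proves Eq.~\eqref{eq onb}.

\pausa
Thus $\Phi$ takes the same value $N(D_{\la(S)-\mu})$ at all its local minimizers. Since $\cO_\mu$ is compact, one of them is a global minimizer, and hence all of them are.
\end{proof}

\subsection{Arbitrary matrices - prescribed singular values}\label{sec sv}

Given $s=s\da\in\R_{\geq0}^d$, let $\cV_s=\{UD_sV:\ U,V\in\matud\}$ be the set of matrices with singular values $s$. It is compact and contains $\cO_s$.

\begin{teo}[\cite{MRS}]\label{teo sv}
Let $N$ be a strictly convex u.i.n., let $A\in\mat$ and let $B$ be a local minimizer of $\Psi(C)=N(A-C)$ on $\cV_s$. Then $A$ and $B$ admit a joint singular value decomposition (SVD):
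$$A=U^*D_{s(A)}V\py B=U^*D_{s}\,V\quad\text{for some }\ U,V\in\matud\,.$$
Consequently $s(A-B)=|s(A)-s|\da$, and $B$ minimizes $\Psi$ globally.
\end{teo}
\begin{proof}
Hypothesis and conclusion are unchanged when $(A,B)$ is replaced by $(UAV,UBV)$ with $U,V\in\matud$. So we may assume that $B=D_s$. Let $A_0=W|A_0|$, with $W$ unitary, be a polar decomposition of the compression of $A$ to $\ker B$. Left multiplication by $I\oplus W^*$ fixes $B$, so we may also assume that $A_0$ is positive semidefinite. (This condition is empty if $B$ is invertible.) Put $X=A-B$.

\pausa
\emph{Step 1: $A$ is selfadjoint.} The matrix $Z=A-\Preal A=X-\Preal X$ satisfies $Z^*=-Z$. Moreover $Z_{ij}=0$ when $s_i=s_j=0$, because $A_0^*=A_0$. Let $K_{ij}=Z_{ij}/(s_i+s_j)$ if $s_i+s_j>0$, and $K_{ij}=0$ otherwise. Then $K^*=-K$ and $KB+BK=Z$. Hence the curve $e^{tK}B\,e^{tK}$ lies in $\cV_s$ and
$$
A-e^{tK}B\,e^{tK}=(1-t)\,X+t\,\Preal X+O(t^2)\,.
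$$
By item 2 of Lemma \ref{lem av}, $\Preal X=X$, so $A\in\matsad$.

Now $B$ is a local minimizer of $\Psi$ on $\cO_s\subset\cV_s$, and Theorem \ref{teo eig} provides an ONB $\{v_i\}_{i\in\I_d}$ in which $A=D_\la$ and $B=D_s$, where $\la=\la(A)$. This is a joint SVD provided that $\la_d\geq0$.

\pausa
\emph{Step 2: $\la_d\geq 0$.} If $s_d=0$, then $v_d\in\ker B$ and $\la_d=\langle A_0v_d,v_d\rangle\geq0$. Suppose that $s_d>0>\la_d$. Put $\theta=s_d/(s_d-\la_d)\in(0,1)$ and let $U_t$ be the unitary that multiplies $v_d$ by $e^{it}$ and fixes the other $v_i$. Comparing diagonal entries gives
\begin{equation}\label{eq phase}
A-U_t\,B=(1-\theta)\,X+\theta\ U_t\,X\,.
\end{equation}
For $0<t<\pi$ this average differs from $X$, because $U_tB\neq B$. By item 1 of Lemma \ref{lem av}, $\Psi(U_tB)<\Psi(B)$ for these $t$, against local minimality.

\pausa
Thus $\Psi$ equals $N(D_{s(A)-s})$ at every local minimizer, and by compactness this value is its minimum.
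\end{proof}

\section{Application: majorization inequalities}\label{sec app}

For $x,y\in\R^d$ we write $x\prec_w y$ if $\sum_{i\leq k}x_i\da\leq\sum_{i\leq k}y_i\da$ for all $k\in\I_d$, and $x\prec y$ if moreover equality holds for $k=d$.

\subsection{Lidskii's inequalities and their cases of equality}

Since Lidskii's inequalities were not used above, we may deduce them; for a different variational proof of item 1 below see \cite{Lewis}. The cases of equality are due to \cite{mrs2} for eigenvalues and to \cite{MRS} for singular values.

\begin{cor}\label{cor lid}
\begin{enumerate}
\item If $S\in\matsad$ and $G_0\in\cO_\mu$, then $\la(S)-\mu\prec\la(S-G_0)$. The two vectors agree up to order if and only if Eq.~\eqref{eq onb} holds for some ONB.
\item If $A,B\in\mat$, then $|s(A)-s(B)|\prec_w s(A-B)$. The two vectors agree up to order if and only if $A$ and $B$ admit a joint SVD.
\end{enumerate}
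\end{cor}
\begin{proof}
By Theorems \ref{teo eig} and \ref{teo sv}, every strictly convex u.i.n.\ $N$ satisfies
$$N(D_{\la(S)-\mu})\leq N(S-G_0)\py N(D_{s(A)-s(B)})\leq N(A-B)\,.$$
Take $N(X)=\sum_{i\leq k}s_i(X)+\varepsilon\|X\|_2$ with $\varepsilon>0$. This u.i.n.\ is strictly convex, because equality in its triangle inequality forces equality in that of $\|\cdot\|_2$. Letting $\varepsilon\to0$ gives the relation in item 2. For item 1, first add to $S$ a multiple of $I$ that makes both vectors non-negative, and note that they have the same sum.

If the vectors agree up to order, then $G_0$ (respectively $B$) is a global minimizer for $\|\cdot\|_2$, and the corresponding theorem applies. The converses are clear.
\end{proof}

\begin{rem}
Strict convexity of a u.i.n.\ is sometimes required only on diagonal matrices. Our proofs cover this convention too, since they use strict convexity only through item 1 of Lemma \ref{lem av}. Indeed, if $Y\neq X$ is an average of $X$, the triangle inequality for the Ky Fan norms gives $s(Y)\prec_w s(X)$. So $s(Y)$ is a convex combination of the vectors obtained from $s(X)$ by permutations and changes of sign \cite[Chapter II]{Bhat}. It is none of these vectors, since $\|Y\|_2<\|X\|_2$. Hence $N(D_{s(Y)})<N(D_{s(X)})$.
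\end{rem}

\subsection{Strictly Schur-convex functions}

A function $f:\R^d\to\R$ is \emph{strictly Schur-convex} if $x\prec y$ implies $f(x)\leq f(y)$, with strict inequality when $x\da\neq y\da$. Such a function need not be convex or continuous. Nevertheless, the two curves of Section \ref{sec eig} also give the following result of \cite{MRSo}.

\begin{pro}
Theorem \ref{teo eig} remains true for $\Phi(G)=f(\la(S-G))$, where $f$ is strictly Schur-convex.
\end{pro}
\begin{proof}
For $Z\in\matsad$ let $\sigma_k(Z)=\sum_{i\leq k}\la_i(Z)$. By Ky Fan's maximum principle \cite{Bhat}, $\sigma_k(Z)$ is the maximum of $\tr(PZ)$ over the orthogonal projections $P$ of rank $k$. In particular $\sigma_k$ is convex and Lipschitz. A maximizing $P$ commutes with $Z$: differentiating $\tr(e^{tL}Pe^{-tL}Z)$ at $t=0$, with $L=ZP-PZ$, gives $\|L\|_2^2=0$.

Suppose that no ONB satisfies Eq.~\eqref{eq onb}. Choose a basis as in Eq.~\eqref{eq ties} and put $X=S-G_0$. Let $X(t)$ be the left side of Eq.~\eqref{eq diag} if $S$ is not diagonal, and the left side of Eq.~\eqref{eq rot} otherwise. By Lemma \ref{lem av} for $\|\cdot\|_2$, we have $\la(X(t))\neq\la(X)$ for small $t>0$. To contradict local minimality it is enough to show that $\la(X(t))\prec\la(X)$ for small $t>0$. The traces agree, so for Eq.~\eqref{eq rot} this follows from the convexity of the $\sigma_k$.

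For Eq.~\eqref{eq diag}, consider the graph on $\I_d$ that joins $i\neq j$ when $S_{ij}\neq0$. The matrices $S$, $G_0$, $K$ and $X(t)$ are block diagonal with respect to its components. As majorization is preserved by concatenation of vectors, we may assume that the graph is connected. For $1\leq k<d$, let $P$ be a diagonal projection of rank $k$ that selects $k$ largest diagonal entries of $X$. By connectedness $P$ does not commute with $X$, so $\sigma_k(\Delta(X))=\tr(PX)<\sigma_k(X)$. Therefore
$$\sigma_k(X(t))\leq(1-t)\,\sigma_k(X)+t\,\sigma_k(\Delta(X))+O(t^2)<\sigma_k(X)$$
for small $t>0$, as required. This proves Eq.~\eqref{eq onb}, and global minimality follows from Corollary \ref{cor lid}.
\end{proof}

\end{document}
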